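# Dissipation destroys exact Wada basins but drives them at exponentially fine resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has concluded that weak dissipation drives Wada basins in three-dimensional chaotic scattering and leaves them structurally stable. We determine in what sense this holds for $\ddot x=-\nabla V-\mu\dot x$ in any dimension. As an exact statement it is false. If the critical points of $V$ are nondegenerate, then for every $\mu>0$ an open dense part of the basin boundary separates only two basins. We verify the hypothesis for the four Morse hills in which the effect was reported. When the saddles have index one and a common energy, no ball of radius $\mu^{(\lambda+o(1))/\mu}$ meets three basins, where $\lambda$ is the instability rate of the saddles, and this constant is optimal. At finite resolution, however, the reported effect can be strengthened from partially Wada to fully Wada. We prove a general criterion with an explicit rate. In a three-dimensional example, damping brings every point of a smooth two-color boundary exponentially close to all four basins.

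## 1. Introduction

In chaotic scattering, a particle interacts with a potential for a finite time and then leaves through one of several exits. Three or more exit basins have the Wada property when they share the same boundary [1], so that a small error near that boundary can produce any outcome. The property is typical of open Hamiltonian systems such as the Hénon–Heiles model [2], where it has been reported to survive weak dissipation [3].

Fernández, Seoane and Sanjuán [4] studied the question in three dimensions. They used four Morse hills at the vertices of a tetrahedron, whose basin topology changes at a critical energy $E_c$ [5]. They proposed that damping carries trajectories from the non-Wada range $E>E_c$ into the Wada range, making the boundary partially Wada, and they tested this with the merging method [6]. Their conclusion is that weak dissipation drives and enhances Wada basins, which are therefore structurally stable.

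Other results on damped systems point in different directions. Motter et al. [7] found boundaries that become sparser under magnification. Chen, Nishikawa and Motter [8] argued that the Wada property nevertheless holds generically at all scales, and they measured a finite fractality length in the other cases. In control theory, basin boundaries are known to be unions of stable manifolds under a transversality hypothesis, with the saddles of index one forming the essential part [9,10]. That theory is the closest antecedent of our Theorem 1. However, its hypothesis has not been checked for these scattering models. It also does not treat geometric exits, planes of initial conditions or length scales.

Here we prove that damping excludes the Wada property without any transversality hypothesis, in particular in the model of Ref. [4]. We also show that the mechanism proposed there is real at finite resolution, and we quantify both effects as $\mu\to0$. No simulation is used.

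Section 2 describes the systems and their basins. Section 3 proves the loss of the Wada property and bounds the scale at which it occurs. Section 4 proves the driving effect, and Section 5 concludes. The Appendix classifies the critical points of the tetrahedral potential.

## 2. Model description

We consider the flow $\phi^\mu_t$ of

$$\dot x=p,\qquad \dot p=-\nabla V(x)-\mu p,\qquad x\in\mathbb R^n. \tag{1}$$

For $z=(x,p)$, the energy $H=|p|^2/2+V$ obeys

$$H(\phi^\mu_t z)=H(z)-\mu I_t(z),\qquad I_t(z)=\int_0^t|p|^2\,dt'. \tag{2}$$

Fix a compact scattering region $Q$ and an energy ceiling $\bar E$, and put $X=\{x\in Q,\ H\le\bar E\}$. An orbit *escapes* when it leaves $Q$. We assume that $V$ is smooth near the accessible set $Q\cap\{V\le \bar E\}$. We call $V$ *nondegenerate* if its accessible critical points are interior to $Q$ and have invertible Hessians. The *index* of a critical point is the number of negative Hessian eigenvalues, and a *saddle* has positive index.

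Let $V$ be nondegenerate and $\mu>0$. Each Hessian eigenvalue $\kappa$ gives two eigenvalues of (1), the roots of $\sigma^2+\mu\sigma+\kappa=0$. Hence every equilibrium is hyperbolic, and the codimension of its stable manifold is its index. By (2) and LaSalle's principle, every orbit escapes or converges to an equilibrium.

Since $p$ vanishes on a time interval only at an equilibrium, compactness gives, for each $\tau>0$,

$$I_\tau\ge c>0\quad\text{on any compact set without equilibria}, \tag{3}$$

uniformly for bounded $\mu\geq0$.

We color a set $M$ of initial conditions with finitely many colors, using either of two conventions.

**(C) Channels.** The accessible part of $\partial Q$ consists of finitely many disjoint compact exits. Near each one, $\partial Q$ is flat and the normal force points strictly outward. An orbit that reaches an exit therefore leaves at once, and this persists under small changes of $z$ and $\mu$. The color is a function of the exit or of the limiting minimum. We take for $M$ the interior of $X$.

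**(A) Analytic rules.** The potential is analytic. Finitely many polynomials in $x$ are given, none vanishing at an accessible critical point, and $Q$ is defined by their signs. The *record* of an orbit is the finite sequence of sign vectors that it visits until it escapes, together with its limit if it does not escape. The color is any function of the record, and $M\subset X$ is any analytic submanifold.

The *basin* $B_k$ is the interior in $M$ of the set of color $k$. The boundary $\Gamma$ is the set of points in the closure of at least two basins, and $\mathcal W$ is the set of points in the closure of at least three. Every Wada point belongs to $\mathcal W$. A superscript indicates the value of $\mu$ when needed.

The tetrahedral model [4,5] is

$$V(x)=\sum_{i=1}^4v(|x-a_i|),\qquad v(r)=\tfrac12u^2-u,\qquad u=e^{-6(r-r_e)},\quad r_e=0.68, \tag{4}$$

where the $a_i$ are the vertices of a regular tetrahedron with unit edges. Particles start in the tetrahedron. We take $\bar E=10^3$, which keeps the vertices inaccessible.

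To cover the possible readings of the exit criterion of Ref. [4], we allow three rules. In the first, $Q$ is the tetrahedron and the color is the exit face. In the other two, $Q$ is the ball of radius 3 about the centroid, and an escaping orbit is colored by the first or by the last face through which it leaves the tetrahedron. Trapped orbits are white, and ties at edges are broken by any fixed convention.

**Proposition 1.** *The potential (4) is nondegenerate. No critical point lies on a face plane, and the only one in the tetrahedron is a minimum at the centroid. There is one saddle of index two just outside each edge, and these six saddles have a common energy $E_c>2.23$. All other critical values are below $-0.09$.*

The proof is in the Appendix. It shows that all three rules are of type (A). Since $E_c$ is the only positive critical value, it is the energy at which the forbidden regions merge, computed as $2.2504$ in Ref. [4].

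## 3. Loss of the Wada property under dissipation

**Theorem 1.** *Let $V$ be nondegenerate and $\mu>0$, under either convention. Every open subset of $M$ that meets $\Gamma$ contains an open set that meets exactly two basins and in which $\Gamma$ is a smooth hypersurface. Thus $\mathcal W$ is nowhere dense in $\Gamma$, and no three basins have the same nonempty boundary.*

We use the following facts [11]. Sets defined by first-order formulas from analytic functions on compact boxes are subanalytic. In a family of such sets, the number of connected components is uniformly bounded. Their topological boundaries are subanalytic and nowhere dense. Each has a finite stratification into smooth manifolds, in which the closure of a stratum adds only strata of lower dimension. We call a set *thin* if it has such a stratification with all strata of positive codimension.

*Proof.* Let $Z\subset M$ consist of the points whose orbits converge to saddles without escaping, and let $F=M\setminus\bigcup B_k$. Under (C) we have $F=Z$.

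*Step 1. Under (A), the colors are subanalytic near every $z\notin Z$.* At some time $T$, the orbit of $z$ is either outside $Q$ or inside a small trapping neighborhood of a minimum on which all signs are constant. The same holds for nearby initial conditions, so their records are determined during $[0,T]$. The polynomials, evaluated along the flow, are analytic in the initial condition and in time. The records therefore have bounded length, and each record defines a subanalytic set.

*Step 2. If an open set $O$ meets a set $F'\subset F$, then there is an open $O'\subset O$ such that $O'\cap F'$ is nonempty and lies in a thin set.* If $O$ contains a point of $F'\setminus Z$, this follows from Step 1. Otherwise, choose $z\in O\cap F'$ whose limiting saddle $q$ has the least possible energy.

Take a small neighborhood $N$ of $q$ in phase space, such that the orbits staying in $N$ lie on the local stable manifold $W^s_{\rm loc}(q)$. By (2) and (3), there is a smaller neighborhood $N'$ such that any orbit going from $N'$ to $\partial N$ arrives with $H<V(q)$. Choose $T$ and a small connected open set $O'\subset O$ around $z$ with $\phi^\mu_T(O')\subset N'$. By the choice of $q$,

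$$O'\cap F'\subset S:=O'\cap\phi^\mu_{-T}\big(W^s_{\rm loc}(q)\big).$$

Under (C), $S$ is a submanifold of positive codimension. Under (A), the stable manifold is analytic, so $S$ is an analytic subset of $O'$. After shrinking $O'$, it is either thin or all of $O'$. In the latter case all records are determined in bounded time, and the argument of Step 1 applies.

*Step 3.* Taking $F'=F$ shows that $F$ is nowhere dense. Every point outside $\Gamma$ is then in the closure of exactly one basin. Consequently, a connected open set disjoint from $\Gamma$ meets exactly one basin.

Now take $F'=\Gamma$. Among the strata that meet $\Gamma\cap O'$, choose one of largest dimension, and choose a point of $\Gamma\cap O'$ on it. In a small coordinate ball about that point, $\Gamma$ is contained in this stratum. The complement of the stratum in the ball has at most two components, and each meets one basin. Since the point belongs to $\Gamma$, there must be two components with different basins. The stratum is therefore a hypersurface, and it coincides with $\Gamma$ in the ball.

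Finally, suppose that three basins have the same nonempty boundary. Merging all other colors into one gives $\mathcal W=\Gamma\neq\emptyset$, which contradicts what we have just proved. ∎

Nondegeneracy is generic among smooth potentials. The Wada example of Ref. [8], $V=-r^2\cos3\theta$, is not covered because it is not twice differentiable at the origin.

For the tetrahedral model we can say more. Let $\Sigma$ be the union of the stable manifolds of the six edge saddles. It has codimension two and lies in $\{H\ge E_c\}$.

**Theorem 2.** *For the potential (4), every $\mu>0$ and each of the three rules, Theorem 1 applies. Moreover:*

*(a) If $M$ is open in phase space, $\mathcal W$ has Hausdorff codimension at least two.*

*(b) If $M$ is two-dimensional, as is the launching plane of Ref. [4], then $\mathcal W$ is finite in every compact subset of $M\setminus\Sigma$. For initial energies below $E_c$, this means every compact subset of $M$.*

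*(c) If $M$ is two-dimensional and the color is the first face crossed, then at every energy, three exit basins meet at only finitely many points of each compact subset of $M$.*

*Proof.* Wherever the colors are subanalytic, so are $\Gamma$ and $\mathcal W$. Theorem 1 then gives $\dim\mathcal W\le\dim M-2$ there.

Under the first rule, $Q$ contains no saddle, so Step 1 applies everywhere. This also gives (c) for the second rule, whose exit basins are contained in those of the first.

Now let $Q$ be the ball. On $\partial Q$ we have $V>-4e^{-10}>-0.09$. By Proposition 1, a trapped orbit outside $\Sigma$ falls below the energy $-0.09$ at some time $T$. Nearby orbits have either escaped by then or are white. As in Step 1, the colors are subanalytic near every point outside $\Sigma$. This proves (a) and (b). ∎

In the remaining case, the last-face rule above $E_c$, we have not shown that the launching plane meets $\Sigma$ only at isolated points. Theorem 1 still excludes the Wada property on that plane.

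We next bound the scale at which Wada points disappear in the usual symmetric open wells.

**Theorem 3.** *Under (C), let $V$ be nondegenerate, and let all its saddles have index one and the same energy $E_s$. Let $-\lambda^2$, with $\lambda>0$, be their most negative Hessian eigenvalue. Then $\mathcal W=\emptyset$ for every $\mu>0$. Moreover, for every $\lambda'>\lambda$ and all small $\mu$,*

$$\text{no ball in } M \text{ of radius }\ \mu^{\lambda'/\mu}\ \text{ meets three basins.} \tag{5}$$

*There is a three-dimensional potential of this class for which (5) fails for every $\lambda'<\lambda$ and all small $\mu$.*

*Proof.* By the Morse lemma, each saddle has a small neighborhood $N$ in phase space such that $N\cap\{H<E_s\}$ has two components. Neither meets $Z$, so each lies in one basin. Fix a smaller neighborhood $N'$. By (3), going from $N'$ to $\partial N$ dissipates at least $c\mu$. Hence

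$$G=N'\cap\{H<E_s+c\mu\}$$

meets at most two basins. Every orbit in $Z$ enters such a set, so $\mathcal W=\emptyset$.

To obtain (5), we estimate the expansion accumulated before an orbit enters $G$. Consider first the conservative flow linearized at a saddle, with quadratic energy $H_2=\sum e_j$ in normal modes. The unstable mode satisfies $p_1^2\ge\max(e_1,0)$. A mode of frequency $\omega_j$ satisfies $\int_0^\tau p_j^2\,dt\ge(\tau-1/\omega_j)e_j$.

Given $\epsilon>0$, fix $\tau$ so large that $I_\tau\ge(1-\epsilon/2)\tau H_2$ for this linear flow, and that its time-$\tau$ map has norm below $e^{(\lambda+\epsilon)\tau}$. The quadratic form $I_\tau$ is positive definite, so it absorbs the corrections due to nonlinearity and weak damping. Thus, on small balls $N_\epsilon$ about the saddles, well inside $N'$, we have for small $\mu$

$$I_\tau\ge(1-\epsilon)\tau\,(H-E_s). \tag{6}$$

We may also assume that $\phi^\mu_\tau$ has Lipschitz constant at most $e^{(\lambda+\epsilon)\tau}$ on the doubled balls.

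Sample the orbit of $z\in Z$ at multiples of $\tau$. Let $T$ be the first sampling time at which it lies in some $N_\epsilon$ with $H-E_s<c\mu/2$. The orbit avoids fixed neighborhoods of the minima. By (3), only $O(1/\mu)$ steps can start outside the balls $N_\epsilon$, and each expands distances by a bounded factor. By (6), each step that starts inside multiplies $H-E_s$ by at most $1-(1-\epsilon)\tau\mu$. The number of these steps before $T$ is therefore at most

$$\frac{\ln(1/\mu)+O(1)}{(1-\epsilon)\tau\mu}.$$

Consequently, up to time $T$, small distances from the orbit grow by at most

$$\exp\left[\frac{\lambda+\epsilon}{1-\epsilon}\,\frac{\ln(1/\mu)}{\mu}+O\!\left(\frac1\mu\right)\right].$$

Choose $\epsilon$ with $(\lambda+\epsilon)/(1-\epsilon)<\lambda'$. Orbits starting within $2\mu^{\lambda'/\mu}$ of $z$ then stay within $\mu^2$ of its orbit until time $T$. They do not escape meanwhile, since orbits in $Z$ keep a fixed distance from the outgoing states at the exits. They end in $G$, so they belong to at most two basins. Any ball that meets two basins contains a point of $Z$, and (5) follows.

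*Optimality.* Take $V=A(x)+\frac12\omega(x)^2|y|^2$, with $x\in[-3,3]$, $y\in\mathbb R^2$ and $\bar E=1$. For $|x|\ge1$, let $A=-\frac12(|x|-2)^2$ and $\omega=1$. For $|x|<1$, let $\omega>0$ and let the only critical point of $A$ be a nondegenerate minimum. Then $\lambda=1$ and $E_s=0$. The basins are those of the two exits and of the well.

Let $P$ be the transfer matrix of $\ddot y_1+\omega^2y_1=0$ along the conservative zero-energy orbit on the axis, from $x=-1$ to $x=1$. Choose $\omega$ so that $P$ is not a rotation. A tall narrow bump in $\omega^2$, which acts as a shear, achieves this. Since $\det P=1$, there are a unit vector $\xi$ and $\gamma>0$ with $|P\xi|^2=1-2\gamma$.

Put $\lambda_\pm=-\mu/2\pm\sqrt{1+\mu^2/4}$, and start from

$$x=-2+a,\qquad \dot x=\lambda_+a,\qquad y=(1,0),\qquad \dot y=0.$$

For $a<0$ the orbit escapes to the left. For $a>0$ it reaches $x=-1$ at time $t_a=\ln(1/a)/\lambda_+$. There its longitudinal energy is $-\mu\lambda_+/2$ and its transverse energy is $(\frac12+o(1))e^{-\mu t_a}$. For very small $a$, the total energy is negative and the orbit is trapped.

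Now fix a large $L$, and choose $t_a=\mu^{-1}\ln(1/(2L\mu))+O(1)$ so that $(y_1,\dot y_1)$ arrives parallel to $\xi$. The transverse energy is then $(L+o(1))\mu$. As $\mu\to0$, the transfer matrix across the well tends to $P$, and the crossing dissipates $O(\mu)$. The longitudinal energy at $x=1$ is thus at least $(\gamma L-C)\mu$, with $C$ independent of $L$. For large $L$ this exceeds the value $\mu|\lambda_-|/2$ needed to pass the second saddle, so the orbit escapes to the right. All three basins therefore occur for $|a|\le e^{-\lambda_+t_a}=\mu^{(1+o(1))/\mu}$. ∎

Theorem 3 applies at every energy, with $\lambda=1$, to the Hénon–Heiles potential $\frac12(x^2+y^2)+x^2y-\frac13y^3$. Take for $Q$ a large symmetric triangle with one side on $y=L$. Accessible points of this side have $x^2\le L^2/3$, so the outward force $L^2-L-x^2$ is positive. The damped Hénon–Heiles system therefore has no Wada point at all.

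The same holds for the three-dimensional four-exit potential $\frac12(x^2+y^2+z^2)-xyz$, whose four saddles have energy $1/2$ and Hessian eigenvalues $-1,2,2$. Take a large symmetric tetrahedron with one face on $x+y+z=L$. Accessible points of this face have positive coordinates and $xyz\ge L^2/6-\bar E$. The outward force is proportional to $xy+yz+zx-L\ge3(xyz)^{2/3}-L>0$.

## 4. Driving of Wada basins at exponentially fine resolution

We now work under (C). For a compact set $K\subset M$ of initial conditions with energy $E_0$, define the *Wada resolution*

$$\delta_K(\mu)=\sup_{z\in K\cap\Gamma^\mu}\ \max_{k}\ \operatorname{dist}(z,B_k^\mu), \tag{7}$$

where $k$ runs over the exits and distances are taken in phase space. At any coarser resolution, every boundary point in $K$ is adjacent to all exit basins.

Following the idea of Ref. [4], we regard a damped orbit as passing through conservative systems of decreasing energy. By (2), the energy decreases at exactly the rate $\mu$ per unit of action $I_t$. We therefore measure instability per unit action.

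Let $U\subset X\cap\{E_-\le H\le E_0\}$ be compact and free of equilibria. Let $\Lambda$ be the set of points whose whole conservative orbit lies in $U$. We make two assumptions, both about the conservative flow.

**(H1)** There is a dominated splitting $E^u\oplus E^{cs}$ over $\Lambda$, and a continuous function $\chi>0$, such that

$$\|D\phi^0_t(z)\xi\|\ge C^{-1}e^{\chi(H(z))I_t(z)}\|\xi\|\qquad(\xi\in E^u_z,\ t\ge0).$$

**(H2)** For each exit $k$ there is an energy $E^{(k)}\in(E_-,E_0)$ at which the strong unstable manifold of every point of $\Lambda$ meets $B^0_k$.

Assumption (H2) is a version of the Kennedy–Yorke criterion [1], imposed only at lower energies. The conservative basins at $E_0$ need not be Wada.

**Theorem 4.** *Assume (H1) and (H2). Uniformly over the points $z\in K$ whose damped orbit remains in $U$ until its energy reaches $E_-$,*

$$\operatorname{dist}(z,B^\mu_k)\le\exp\left[-\frac1\mu\left(\int_{E^{(k)}}^{E_0}\chi(E)\,dE-o(1)\right)\right]\qquad(\mu\to0). \tag{8}$$

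*Proof.* Fix a small $\epsilon>0$, and then a large $\tau$ with $C<e^{\epsilon\tau/2}$. We use the graph transform for a dominated expanding bundle [12]. An *unstable disc* is a graph of small fixed radius over $E^u$, tangent to a narrow cone field that is extended to a neighborhood $U'$ of $\Lambda$. For small $\mu$ and along orbits in $U'$, the following hold.

- The time-$\tau$ image of an unstable disc centered at $z$ contains an unstable disc centered at $\phi^\mu_\tau z$.
- On the latter disc, the inverse map multiplies lengths by at most $\exp[-\chi(H(z))I_\tau(z)+\epsilon\tau]$.
- The transform contracts the uniform distance between graphs and is continuous in $(z,\mu)$. For $\mu=0$, its invariant family over $\Lambda$ consists of the local strong unstable manifolds.

These statements hold for $\mu>0$ because the cone and expansion inequalities are open in the $C^1$ topology.

The orbits in the theorem lie in $U'$, except during an initial and a final interval of some fixed length $t_0$. Otherwise, a limit with $\mu\to0$ and $t_0\to\infty$ would give a point of $\Lambda$ outside $U'$.

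Place an unstable disc at $\phi^\mu_{t_0}z$ and iterate it. Call the resulting discs $D_j$, and let $H_j$ be the energies of their centers. Let $J$ be the first index with $H_J\le E^{(k)}$. By (2) and (3), $J$ is of order $1/\mu$, and the action of step $j$ is $(H_j-H_{j+1})/\mu$. For fixed $i$, every point of $D_{J-i}$ therefore comes from an initial condition whose distance from $z$ is at most a constant times

$$\exp\Big[-\frac1\mu\sum_{j<J-i}\chi(H_j)(H_j-H_{j+1})+\epsilon\tau J\Big]. \tag{9}$$

The sum is a Riemann sum for the integral in (8). Also $\tau J\le C'/\mu$, with $C'$ independent of $\epsilon$.

Take any sequence $\mu\to0$ and any admissible points $z_\mu$. Along a subsequence, the centers of $D_J$ converge to a point $z_*$ of energy $E^{(k)}$. It belongs to $\Lambda$, since the times spent in $U$ before and after step $J$ both tend to infinity. By (H2), for some $i$ the local strong unstable manifold of $\phi^0_{-i\tau}z_*$ meets $B_k^0$.

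By contraction and continuity of the graph transform, the discs $D_{J-i}$ converge to that manifold. Escape through a channel is robust, so they meet $B^\mu_k$ for small $\mu$. Thus (9) bounds the distance along the subsequence. Since the sequence and $\epsilon$ were arbitrary, (8) follows. ∎

**Corollary.** *Assume (H1) and (H2).*

*(a) Stability. If $U=X\cap\{E_-\le H\le E_0\}$, as in hyperbolic planar scattering, then $\delta_K(\mu)\le e^{-c/\mu}$ for some $c>0$ and all small $\mu$.*

*(b) Driving. Let $\Lambda$ be a normally hyperbolic invariant manifold that continues slightly beyond the energy range, and let $U$ be a neighborhood of it within that range. Then each point of $M$ with energy $E_0$ on its stable manifold is within $O(\mu)$ of every damped exit basin. If every conservative nonescaping point of $K$ is a limit of such points, then $\delta_K(\mu)\to0$, whatever the value of $\delta_K(0)$.*

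*Proof.* Part (a) holds because boundary points never escape.

For (b), a normally hyperbolic manifold and its local stable manifold persist as locally invariant manifolds, at distance $O(\mu)$ from the original ones [13]. Orbits on the perturbed stable manifold, close to $\Lambda$, remain in $U$ until their energy leaves the range. Theorem 4 applies to them, and flowing backward for a bounded time gives the first claim. Since escape is robust, any limit of damped boundary points as $\mu\to0$ is a conservative nonescaping point. The second claim follows by compactness. ∎

The following three-dimensional system satisfies (H1) and (H2) and shows the effect in its strongest form. For $x\in[-1,1.01]$ and $y\in\mathbb R^2$, put

$$V=\tfrac12(|y|^2-x^2)+\beta(x)\,b(|y|),\qquad \bar E=25. \tag{10}$$

The smooth function $\beta$ rises from $0$ for $x\le1$ to the constant $1$ near $x=1.01$. The smooth function $b\ge0$ is supported in $[1,2]\cup[3,4]$ and exceeds $26$ at $3/2$ and at $7/2$.

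There are four exits. Exit 0 is the wall $x=-1$. Exits 1, 2 and 3 are the openings in the screen $x=1.01$ that contain $|y|\le1$, $2\le|y|\le3$ and $4\le|y|\le5$, respectively.

The manifold $x=\dot x=0$ is normally hyperbolic, with $\chi(E)=1/E$. Every orbit of energy $E$ on it attains $|y|=\sqrt E$. Along its unstable manifold, $|y|$ changes by less than $0.1$ while the screen is crossed. Hence (H2) holds with $\sqrt{E^{(k)}}=1/2,\ 5/2,\ 17/4$ for $k=1,2,3$. The opposite unstable branch leads to exit 0.

**Proposition 2.** *Let $K$ be the part of the shell $E_0=81/4$ in a small closed ball about the point $x=-\frac12$, $\dot x=\frac12$, $y=(\frac92,0)$, $\dot y=(0,\frac92)$. For $\mu=0$, a neighborhood of $K$ meets only two basins, separated by a hyperplane. For all small $\mu>0$,*

$$\tfrac12\,(0.04)^{1/\mu}\le\delta_K(\mu)\le(0.85)^{1/\mu}. \tag{11}$$

*Proof.* The motion is linear as long as it avoids the support of $\beta b$. With $a=\dot x(0)-\lambda_-x(0)$ and $a'=\dot x(0)-\lambda_+x(0)\approx1$, the linear solutions starting near $K$ satisfy

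$$x(t)=\frac{ae^{\lambda_+t}-a'e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad 4.4<e^{\mu t/2}|y(t)|<4.6 .$$

If $a<0$, the orbit takes exit 0. If $\mu=0$ and $a>0$, it takes exit 3. This proves the first claim.

For $\mu>0$ and $a>0$, the linear solution crosses the screen at times $t=\ln(1/a)/\lambda_++O(1)$. At these times $e^{-\mu t/2}=\sigma+o(1)$, where $\sigma=a^{\mu/2}$. The solution therefore avoids the support of $\beta b$ and takes exit 3 if $\sigma\ge0.92$, exit 2 if $\sigma=0.55$, and exit 1 if $\sigma\le0.2$.

Every boundary point thus has $0\le a\le0.92^{2/\mu}$. Changing $\dot x(0)$ by less than $0.85^{1/\mu}$ produces each of the four exits, which gives the upper bound. The points with $a=0$ lie on the boundary between basins 0 and 1. Since $|\nabla a|<2$, their distance from basin 2 is at least $\frac12\,0.2^{2/\mu}$, which gives the lower bound. ∎

## 5. Conclusions

Wada basins are not structurally stable under linear damping. They are absent for every $\mu>0$ and every nondegenerate potential, including the tetrahedral model with its published parameters. This does not contradict the fixed-resolution measurements of Refs. [3,4], but those measurements cannot be extrapolated to arbitrarily small scales.

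The driving mechanism of Ref. [4] is valid at finite resolution, where it can give more than a partially Wada boundary. A region with no conservative Wada point can become Wada at every boundary point, up to an error exponentially small in $1/\mu$. Equation (8) expresses the rate through the conservative instability per unit action. For symmetric open wells, Eq. (5) shows that the number of correct digits cannot exceed order $\mu^{-1}\ln(1/\mu)$. We have not verified (H1) and (H2) for the tetrahedral model, so its Wada resolution remains to be determined.

## Appendix. Critical points of the tetrahedral potential

We prove Proposition 1. From (4), $v'=6u(1-u)$ and $v''=36u(2u-1)$. Put $s=r^2$ and $g(s)=v'(r)/r$. Then

$$g'(s)=\frac{3u}{r^2}\,m(r),\qquad m(r)=6(2u-1)+\frac{u-1}{r}.$$

For $u\le1/2$ we have $m<0$. For $u>1/2$ we have $m'=-72u-6u/r+(1-u)/r^2<0$. Hence $g'$ decreases strictly from $+\infty$ to zero, and is negative afterwards.

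**Location.** Write $x=\sum w_ia_i$ with $\sum w_i=1$. The squared distances to the vertices are

$$s_i=\rho-w_i,\qquad \rho=\tfrac12\big(1+|w|^2\big)\ge\tfrac58>r_e^2 .$$

Since $\nabla V=\sum g(s_i)(x-a_i)$, a critical point satisfies $g(s_i)=Gw_i$, where $G=\sum g(s_i)$.

Suppose that $G\ge0$. If some $w_i\le0$, then $s_i>r_e^2$ and $g(s_i)>0$, which is impossible. So all $w_i>0$, and hence all $s_i\ge r_e^2$. This contradicts $\sum w_is_i=\frac12(1-|w|^2)\le3/8<r_e^2$. Therefore $G<0$.

The $s_i$ are zeros of $\psi(s)=g(s)-G(\rho-s)$. The derivative $\psi'$ changes sign once, from positive to negative, and $\psi(r_e^2)>0$. Thus $\psi$ has at most one zero below $r_e^2$, where $\psi'>0$, and at most one above, where $\psi'<0$.

The vertices therefore split into $k\ge1$ equidistant *near* ones, with $r<r_e$ and $w_i>0$, and $4-k$ equidistant *far* ones, with $w_i<0$. In particular, no critical point lies on a face plane, and all lie within distance $1.3$ of the centroid. The case $k=4$ is the centroid itself. Its Hessian is scalar by symmetry and has trace $4(v''+2g)>0$.

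For $k\le3$, the point lies outside the tetrahedron on a symmetry axis, at a distance $h>0$ beyond the center of the near vertices. From now on, $r$ and $u>1$ refer to the near vertices. We have $r^2=h^2+d_k$, with $d_k=0,\frac14,\frac13$ for $k=1,2,3$.

**Transverse directions.** Let $a_i$ and $a_j$ belong to the same group. By symmetry, $a_i-a_j$ is an eigenvector of the Hessian. Differentiating twice gives the eigenvalue $g'(s_i)+G=\psi'(s_i)$. It is positive for a near pair and negative for a far pair. These vectors span the plane normal to the axis.

**Axial direction.** Let $\Phi(h)$ be the potential on the axis, and put $c=h/r$. The far vertices are at distance at least $\sqrt{2/3}$. At such distances $0<v'\le3/2$, $-9/2\le v''<0$ and $0<g<2$. Each far vertex thus contributes between $-9/2$ and $2$ to $\Phi''$, and the equation $\Phi'=0$ implies

$$u(u-1)\,c\le\frac{4-k}{4k}. \tag{A.1}$$

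Each near vertex contributes to $\Phi''$ the amount

$$R=6u\left[6(2u-1)c^2-\frac{(u-1)(1-c^2)}{r}\right].$$

There are three cases.

1. If $k=1$, then $c=1$ and $R>36$, so $\Phi''>0$.
2. If $k=2,3$ and $c^2\ge1/7$, then $r\ge1/2$ gives $R\ge36u/7>5$, so $\Phi''>0$.
3. If $k=2,3$ and $c^2<1/7$, then $r^2<7d_k/6$. This gives $r<0.63$, with $u>2.3$ for $k=2$ and $u>1.4$ for $k=3$. In both cases (A.1) gives $c<0.15$. Hence $R<6u[0.135(2u-1)-1.55(u-1)]<-3$, so $\Phi''<0$.

All critical points are therefore nondegenerate.

**Critical values.** For $k=2$ we have $\Phi'(0)>0$. At $c^2=1/7$ we have $u(u-1)c>1/4$, so $\Phi'<0$ there. By case 3, every zero of $\Phi'$ in between is a strict maximum, so there is exactly one. It has index two, and its energy exceeds

$$\Phi(0)=2v(1/2)+2v(\sqrt3/2)>2.23 .$$

By symmetry, this gives the six edge saddles.

At every other critical point, $u<1.9$. For $k=3,4$ this follows from $r>1/\sqrt3$. For $k=1$, and for $k=2$ in case 2, it follows from (A.1). Since the far terms are negative, $V\le k(u^2/2-u)<-0.09$. ∎
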